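\documentclass[10pt, letterpaper]{article}

\usepackage{amsfonts, amssymb, amsmath, amsthm, fullpage}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{prop}[theorem]{Proposition}

\newcommand{\R}{\mathbb{R}}
\newcommand{\Q}{\mathbb{Q}}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\C}{\mathbb{C}}
\newcommand{\F}{\mathbb{F}}
\newcommand{\Od}{\mathcal{O}_d}
\newcommand{\PSL}{\mathrm{PSL}_2}
\newcommand{\Pp}{\mathbb{P}^1(\F_p)}
\newcommand{\tr}{\operatorname{tr}}
\newcommand{\mat}[4]{\left(\begin{smallmatrix}#1 & #2\\ #3 & #4\end{smallmatrix}\right)}

\title{Short proofs of Lakeland's theorems on equivalent trace sets}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\maketitle

\begin{abstract}
Lakeland proved that the modular group, its congruence subgroups $\Gamma_0(n)$ and $\Gamma(n)$, and the Bianchi groups each share their trace set with infinitely many of their finite index subgroups. We give simpler proofs. His main theorem, on combining subgroups of a Fuchsian group, follows from a short argument with the powers of one element. For the modular group and the congruence subgroups we need neither that theorem nor subgroup separability: the required subgroups are point stabilizers for an action on a finite projective line. One estimate handles all the Bianchi groups.
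\end{abstract}

\section{Introduction}

The lengths of the closed geodesics on a hyperbolic surface, listed without multiplicity, form its \emph{length set}. An element of trace $\pm 2\cosh(\ell/2)$ in the uniformizing group gives a geodesic of length $\ell$, so the length set can be read from the set of traces. This invariant is far from determining the surface. Schmutz \cite{Schmutz} found infinitely many surfaces with the trace set of certain principal congruence subgroups of $\PSL(\Z)$. Leininger, McReynolds, Neumann and Reid \cite{LMNR} found pairs of covers of a compact hyperbolic manifold with equal length sets and arbitrarily large volume ratio.

Lakeland \cite{Lakeland} showed that even the modular group is not determined by its traces. The purpose of this note is to simplify his proofs. In Section \ref{fuchsian} we prove his main theorem, \cite[Theorem 1.1]{Lakeland}.

\begin{theorem}\label{main}
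Suppose that $G_1,\dots,G_m$ are finitely generated subgroups of infinite index in a cofinite Fuchsian group $\Gamma$, and that $\tr(G_1)\cup\dots\cup\tr(G_m)=\tr(\Gamma)$. Then there are $\alpha_1,\dots,\alpha_m\in\Gamma$ for which
\[ H=\langle \alpha_1G_1\alpha_1^{-1},\dots,\alpha_mG_m\alpha_m^{-1}\rangle \]
has infinite index in $\Gamma$ and satisfies $\tr(H)=\tr(\Gamma)$.
\end{theorem}

The original proof positions fundamental domains by means of isometric circles, applies the Klein--Maskit combination theorem repeatedly, and shows that the resulting domain has infinite area. The closest other argument we know is Gelander's \cite{Gelander}, written for cyclic subgroups. It assigns disjoint boundary regions to the subgroups, plays ping-pong, and then locates the limit set. Ours is also a ping-pong argument, so the gain here is one of economy. It uses one open set and one element $\gamma$, whose powers both conjugate the subgroups and represent infinitely many cosets of $H$. Conjugation by successive powers of one element goes back, for free groups, to Wiegold \cite{Wiegold}.

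For the principal application, \cite[Corollary 1.2]{Lakeland}, we use a different method. It also shows that the finite index subgroups may be taken maximal.

\begin{theorem}\label{modular}
Let $\Gamma$ be $\PSL(\Z)$, $\Gamma_0(n)$ or $\Gamma(n)$. For infinitely many primes $p$, there is a maximal subgroup of index $p+1$ in $\Gamma$ with trace set $\tr(\Gamma)$. Some finitely generated subgroup of infinite index also has this trace set.
\end{theorem}

We keep Lakeland's observation that a parabolic element produces arithmetic progressions of traces. We then pass to a quotient in which that element has order $7$, so that only finitely many elements remain to be considered, and choose $p$ so that each of them fixes a point of $\Pp$. No hyperbolic geometry, subgroup separability or division into cases is needed. Kantor, Lubotzky and Shalev \cite[Section 3]{KLS} used split primes in this way to conjugate a finite subset of a linear group into a proper subgroup. Our quotients are Macbeath's Hurwitz groups \cite{Macbeath}, written with the $q$-deformed generators of Morier-Genoud and Ovsienko \cite{MO}. Section \ref{examples} gives explicit primes for $\PSL(\Z)$.

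In Section \ref{bianchisection} we prove \cite[Theorem 1.3]{Lakeland}. Here $\Od$ is the ring of integers of the imaginary quadratic field $\Q(\sqrt{-d})$.

\begin{theorem}\label{bianchi}
Every Bianchi group $\PSL(\Od)$ has the same trace set as infinitely many of its finite index subgroups.
\end{theorem}

For this theorem we rely on subgroup separability, as Lakeland does. His lists of conjugating matrices and his special cases are replaced by one estimate, valid for all $d$.

\section{Preliminaries}\label{prelims}

For $G<\PSL(\C)$, we write $\tr(G)$ for the set of traces of the non-trivial elements of $G$, taken up to sign. It is unchanged by conjugation. We collect the standard facts used below.

Let $\Gamma$ be a lattice in $\PSL(\R)$ or $\PSL(\C)$, acting on $X=\R\cup\{\infty\}$ or $X=\C\cup\{\infty\}$ respectively. A \emph{wandering set} for a subgroup $G$ is a non-empty open set $U\subset X$ such that $g(U)\cap U=\emptyset$ for all $g\in G\setminus\{1\}$. The following two facts are also the starting point of the proof in \cite{Lakeland}.

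\begin{itemize}
\item[(A)] A finitely generated Fuchsian group of infinite coarea has a wandering set. Indeed, its limit set is not the whole circle \cite[\S\S4.5--4.6]{Katok}, and it acts freely and discontinuously on the rest of the circle.

\item[(B)] Every non-empty open set $U\subset X$ contains both fixed points of some hyperbolic or loxodromic element $\gamma\in\Gamma$ \cite[\S5.3]{Beardon}. After replacing $\gamma$ by a high power, we have
\[ \gamma^k(X\setminus U)\subset U\qquad\text{for all } k\neq0 . \]
In particular, every $\Gamma$-orbit in $X$ is dense.
\end{itemize}

The modular group has the presentation $\langle S,T\mid S^2=(TS)^3=1\rangle$, where $S=\mat{0}{-1}{1}{0}$ and $T=\mat1101$. Its subgroups $\Gamma_0(n)$ and $\Gamma(n)$ are the images of the matrices in $\mathrm{SL}_2(\Z)$ that are, modulo $n$, upper triangular and the identity respectively. For Theorem \ref{modular} we use three classical facts.

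\begin{itemize}
\item[(C)] For $p$ prime, a proper subgroup of $\PSL(\F_p)$ is solvable or isomorphic to $A_5$ (Dickson; see \cite[II.8.27]{Huppert}).

\item[(D)] The ring of integers of a number field admits a ring homomorphism onto $\F_p$ for infinitely many primes $p$.

\item[(E)] If $H<\PSL(\Z)$ has $r$ generators and finite index $j$, then $j\le 6(r-1)$. To see this, let $C$ be the commutator subgroup of $\PSL(\Z)$, which is free of rank $2$ and has index $6$, and put $e=[H:H\cap C]$. By Schreier's formula, the rank of $H\cap C$ equals $1+je/6$ and is at most $1+e(r-1)$.
\end{itemize}

The last fact is needed only for Theorem \ref{bianchi}.

\begin{itemize}
\item[(F)] Every finitely generated subgroup of a Bianchi group is an intersection of finite index subgroups. This combines \cite{ALR} with the tameness theorem \cite{Agol,CG} and the covering theorem \cite{Canary}.
\end{itemize}

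\section{Fuchsian groups}\label{fuchsian}

We prove Theorem \ref{main} in a form that also applies to Kleinian groups.

\begin{theorem}\label{general}
Let $G_1,\dots,G_m$ be subgroups of a lattice $\Gamma$ in $\PSL(\R)$ or $\PSL(\C)$, each having a wandering set. Then suitable $\Gamma$-conjugates of $G_1,\dots,G_m$ generate a subgroup of infinite index.
\end{theorem}

\begin{proof}
Since orbits are dense, we may conjugate each $G_i$ so that its wandering set contains $\infty$. The intersection $U$ of these sets is then wandering for every $G_i$. Choose $\gamma$ for $U$ as in (B), and let $H$ be generated by the groups $\gamma^iG_i\gamma^{-i}$.

A non-trivial $h\in H$ is a product of factors $\gamma^{i_j}g_j\gamma^{-i_j}$, for $1\le j\le r$, with $g_j\in G_{i_j}\setminus\{1\}$ and $i_j\ne i_{j+1}$. Thus $h=\gamma^{i_1}w\gamma^{-i_r}$, where
\[ w=g_1\,\gamma^{i_2-i_1}\,g_2\cdots\gamma^{i_r-i_{r-1}}\,g_r . \]
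Each $g_j$ sends $U$ into $X\setminus U$, and each power of $\gamma$ in this word sends $X\setminus U$ back into $U$. Hence $w(U)\cap U=\emptyset$. As $\gamma$ fixes a point of $U$, neither $w$ nor $h$ is a power of $\gamma$. The cosets $\gamma^kH$, $k\in\Z$, are therefore distinct.
\end{proof}

\begin{proof}[Proof of Theorem \ref{main}]
Each $G_i$ has infinite coarea, so (A) allows us to apply Theorem \ref{general}. The resulting group $H$ contains a conjugate of every $G_i$, so $\tr(\Gamma)=\bigcup_i\tr(G_i)\subset\tr(H)\subset\tr(\Gamma)$.
\end{proof}

The proof of Theorem \ref{modular} is independent of the above. It rests on the following action.

\begin{lemma}\label{action}
Let $p$ be prime and let $q\in\F_p^\times$ have order $7$. The formulas
\[ S:z\mapsto-\frac1{qz},\qquad T:z\mapsto qz+1 \]
define an action of $\PSL(\Z)$ on $\Pp$ in which $T^7$ acts trivially. Every subgroup of index less than $p$ acts $2$-transitively.
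\end{lemma}

\begin{proof}
The maps $S$, $T$ and $TS:z\mapsto 1-1/z$ have orders $2$, $7$ and $3$, so the action is well defined. These orders are pairwise coprime, so the image $Q<\mathrm{PGL}_2(\F_p)$ has trivial abelianization. Hence $Q$ lies in $\PSL(\F_p)$ and is not solvable. It has an element of order $7$, so $Q=\PSL(\F_p)$ by (C).

An element of order $p$ acts trivially on any set with fewer than $p$ points. A subgroup of $Q$ of index less than $p$ therefore contains all elements of order $p$, and these generate $Q$. Finally, $Q$ is $2$-transitive on $\Pp$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{modular}]
Regard $\PSL(\Z)$ as $\Gamma_0(1)$. If $\mat{a}{b}{nc}{d}\in\mathrm{SL}_2(\Z)$ satisfies the congruences defining $\Gamma$, then so does $\mat{a}{bc}{n}{d}$. Every trace of $\Gamma$ thus comes from such a matrix with lower left entry $n$. Among these matrices choose $g_1,\dots,g_m$, one for each residue of the trace modulo $7n^2$ that occurs, and put $G_i=\langle g_i,T^{7n}\rangle<\Gamma$. Since $\tr(T^{7nk}g_i)=\tr g_i+7n^2k$, we have $\bigcup_i\tr(G_i)=\tr(\Gamma)$.

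Let $\zeta=e^{2\pi\sqrt{-1}/7}$. Write $g_i$ as a word in $S$ and $T$, and let $M_i\in\mathrm{GL}_2(\Z[\zeta])$ be the same word in $\mat{0}{-1}{\zeta}{0}$ and $\mat{\zeta}{1}{0}{1}$. Let $R$ be the ring of integers of a number field containing $\zeta$ and the eigenvalues of all the $M_i$. By (D), there is a homomorphism $\phi:R\to\F_p$ for infinitely many primes $p$ exceeding both $7$ and $[\PSL(\Z):\Gamma]$. For such a prime, $q=\phi(\zeta)$ has order $7$.

In the action of Lemma \ref{action}, $g_i$ acts by the matrix $\phi(M_i)$, which has an eigenvalue in $\F_p$, and $T^{7n}$ acts trivially. So each $G_i$ fixes a point of $\Pp$. Since $\Gamma$ is $2$-transitive, the stabilizer $K_p$ of $\infty$ in $\Gamma$ is maximal of index $p+1$, and it contains a $\Gamma$-conjugate of each $G_i$. Let $H_p\le K_p$ be generated by these $m$ conjugates. Then
\[ \tr(H_p)=\tr(K_p)=\tr(\Gamma). \]
The group $H_p$ has at most $2m$ generators and index at least $p+1$, and $m$ does not depend on $p$. By (E), its index is infinite as soon as $p>12m$.
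\end{proof}

\section{Examples}\label{examples}

For the modular group itself, suitable primes can be described by congruences. The following applies to $p=337$ and to every prime $p\equiv1\pmod{1092}$.

\begin{prop}
Let $p\equiv1\pmod{84}$ be a prime that is a square modulo $13$. For some $q\in\F_p^\times$ of order $7$, the stabilizer of $\infty$ under the action of Lemma \ref{action} is a subgroup of index $p+1$ in $\PSL(\Z)$ in which every integer occurs as a trace.
\end{prop}

\begin{proof}
By transitivity, it suffices that the element $T^tS$, of trace $t$, has a fixed point for $-3\le t\le3$. Its fixed points are the roots of $z^2-[t]z+q^{t-1}$, where $[t]=(q^t-1)/(q-1)$. Put $\tau=q+q^{-1}$. For $|t|=0,1,2,3$, the discriminant is $q^{t-1}$ times
\[ -4,\qquad -3,\qquad (q-1)^2/q,\qquad (\tau-1)(\tau+3) \]
respectively. Now $q=q^8$ is a square, and so are $-4$ and $-3$, because $p\equiv1\pmod{12}$. The three possible values of $\tau$ are the roots of $f(x)=x^3+x^2-2x-1$, so the three values of $(\tau-1)(\tau+3)$ have product $f(1)f(-3)=13$. This is a square modulo $p$ by quadratic reciprocity. Hence at least one of the three values is a square, and we choose $q$ accordingly.
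\end{proof}

\noindent{\bf Remark.} These indices are not the smallest possible. Lakeland \cite[Section 4]{Lakeland} constructs examples of index $25$ and of every index at least $31$, which we do not reprove.

\section{Bianchi Groups}\label{bianchisection}

For $t,x\in\Od$, put $g_t=\mat{t}{-1}{1}{0}$ and $T_x=\mat1x01$. The only arithmetic used in the next lemma is that non-zero elements of $\Od$ have modulus at least $1$.

\begin{lemma}\label{wander}
If $t$ has least modulus in its class modulo $16\Od$, then the group $G_t$ generated by $g_t$ and the translations $T_x$, $x\in16\Od$, has a wandering set.
\end{lemma}

\begin{proof}
Let $\delta(z)=\min(|z|,|z-t|)$, with $\delta(\infty)=\infty$. We claim that
\begin{enumerate}
\item[(i)] if $\delta(z)>3$ and $g_t^k\ne1$ in $\PSL(\Od)$, then $\delta(g_t^k(z))<3$;
\item[(ii)] if $\delta(z)<4$ and $0\ne x\in16\Od$, then $\delta(z+x)>4$.
\end{enumerate}
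A non-trivial element of $G_t$ is an alternating product of non-trivial powers of $g_t$ and non-trivial translations. So the two claims show that $\{z:3<\delta(z)<4\}$ is a wandering set.

For (i), the Cayley--Hamilton theorem gives $g_t^k=sg_t-rI$ with $r,s\in\Od$, and $s\ne0$ because $g_t^k$ is not scalar. Put $w=r/s$. Using $\det g_t^k=1$, we find
\[ w(t-w)=1-\frac1{s^2},\qquad g_t^k(z)=t-w-\frac1{s^2(z-w)} . \]
The first identity gives $\delta(t-w)=\delta(w)\le\sqrt2$. If $\delta(z)>3$, then $|z-w|>1$, and the second identity gives $\delta(g_t^k(z))<\sqrt2+1<3$.

For (ii), the choice of $t$ gives $16\le|x|\le|t\pm x|+|t|\le2|t\pm x|$. The sets $\{0,t\}$ and $\{x,t+x\}$ are therefore at distance at least $8$, and (ii) follows from the triangle inequality.
\end{proof}

\begin{proof}[Proof of Theorem \ref{bianchi}]
Choose one $t$ of least modulus in each of the finitely many classes modulo $16\Od$. Since $\tr(T_xg_t)=t+x$, every element of $\Od$ is a trace in one of the finitely generated groups $G_t$. By Lemma \ref{wander} and Theorem \ref{general}, suitable conjugates of these groups generate a subgroup $H$ of infinite index in the lattice $\PSL(\Od)$. It is finitely generated, so by (F) it is an intersection of finite index subgroups, necessarily infinitely many. Each of them contains $H$, and so has the same trace set as $\PSL(\Od)$.
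\end{proof}

\end{document}
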